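\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tm}{\mathcal{T}_{\mathrm{mult}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sing}{\operatorname{sing}^{+}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[Mass Drop and the Left Limit]{Mass Drop and the Left Limit of a Brakke Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne proved that three properties are equivalent for a unit density, unit regular Brakke flow with bounded area ratios: continuity of mass, smoothness $\cH^n$-a.e.\ at every time, and the absence of higher multiplicity planar tangent flows $\cH^n$-a.e.\ at every time. We give a short proof, in all dimensions and codimensions. At any time $t_0>0$ and at $\cH^n$-a.e.\ point, the past of each tangent flow is a blow-up of the single measure $\lim_{t\nearrow t_0}\mu_t$. The equivalence then follows from the classical density theorems for measures. The proof does not use stratification, Brakke's regularity theorems, or the clearing out lemma.
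\end{abstract}

\maketitle

\section{Introduction}

A Brakke flow is a family of measures which satisfies the evolution law for area under mean curvature flow as an inequality~\cite{Brakke}. The inequality permits a definite amount of area to be lost in an instant. This is called mass drop. Ilmanen conjectured that it does not occur for the Brakke flow of a nonfattening level set flow~\cite{Ilmanen94}, and Metzger--Schulze confirmed this for mean convex flows~\cite{MS}.

Payne~\cite{Payne} tied mass drop to two other problems, partial regularity and the multiplicity one conjecture. His main theorem says that, in suitable almost everywhere forms, the three are the same problem. From it he deduced that there is no mass drop for flows with mean convex neighborhoods of singularities, among other applications. His proof quotes White's stratification theorem~\cite{White97} in one direction. In the other it quotes Brakke's partial regularity theorem~\cite[6.12]{Brakke}, together with the clearing out lemma, a lemma of Lahiri~\cite[Lemma 9.5]{Lahiri14}, and locality and constancy theorems for integral varifolds. We know of no other proof.

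In this paper we prove the theorem without any of these results. From the theory of Brakke flows we use Brakke's inequality and the basic properties of the two objects that occur in the statement, Gaussian density and tangent flows. The rest is textbook measure theory.

\subsection{Definitions}\label{sec:def}

We follow the terminology of \cite{Payne}; background is in Section~\ref{sec:prelim}. Let $\{\mu_t\}_{t\ge0}$ be an integral $n$-dimensional Brakke flow in $\bR^{n+k}$. Its spacetime support $\spt\mu$ is the closure of $\bigcup_t \spt\mu_t\times\{t\}$, and $\Theta(x,t)$ is its Gaussian density.

The flow has \textbf{bounded area ratios} if there is $\Lambda<\infty$ with $\mu_t(B_r(x))\le\Lambda r^n$ for all $t,x,r$. A measure $\sigma$ has \textbf{unit density} if $\sigma(B_r(x))/\omega_nr^n\to1$ as $r\to0$ for $\sigma$-a.e.\ $x$. The flow has unit density if every $\mu_t$ does.

A point $(x,t)$ with $t>0$ is \textbf{fully smooth} if there is a ball $B$ about $x$ such that $\mu_s\res B=\cH^n\res M_s$ for all $s$ in an open interval about $t$. Here $M_s$ is a smooth mean curvature flow, with bounded curvature, of nonempty connected properly embedded submanifolds of $B$. The flow is \textbf{unit regular} if every point with $\Theta=1$ is fully smooth. For $t>0$, the points of $\spt\mu$ at time $t$ which are not fully smooth form the set $(\sing\mu)_t$.

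A tangent flow $\{\mu'_\tau\}_{\tau\in\bR}$ is \textbf{planar with multiplicity $m$} if $\mu'_\tau=m\cH^n\res P$ for all $\tau<0$, where $m$ is a positive integer and $P$ is an $n$-plane through the origin. It is \textbf{static} if this holds for all $\tau\in\bR$, and \textbf{quasistatic} otherwise. Set
\[
\Tm(t):=\{x\in\bR^{n+k} \mid \text{some tangent flow at $(x,t)$ is planar with multiplicity}\ge2\}.
\]

\subsection{Statements of Results}

Our goal is the main theorem of \cite{Payne}.

\begin{thm}[Payne]\label{thm:main}
Suppose that $\{\mu_t\}_{t\ge0}$ is a unit density, unit regular, integral $n$-dimensional Brakke flow in $\bR^{n+k}$ with bounded area ratios. For any $T>0$, each of the following implies the other two:
\begin{enumerate}
\item $\cH^n(\Tm(t))=0$ for all $t\in(0,T)$,
\item $\cH^n((\sing\mu)_t)=0$ for all $t\in(0,T)$,
\item $t\mapsto\mu_t(\phi)$ is continuous on $(0,T)$ for all $\phi\in C^2_c(\bR^{n+k},\bR_{\ge0})$.
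\end{enumerate}
\end{thm}

We prove it one time at a time. Unit density is then needed only at the time in question, and continuity from the left is enough. We say that the flow is continuous, or left continuous, at $t_0$ if $t\mapsto\mu_t(\phi)$ is so for every $\phi\in C^2_c(\bR^{n+k},\bR_{\ge0})$.

\begin{thm}\label{thm:fixed}
Suppose that $\{\mu_t\}_{t\ge0}$ is a unit regular, integral $n$-dimensional Brakke flow in $\bR^{n+k}$ with bounded area ratios. If $t_0>0$ and $\mu_{t_0}$ has unit density, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\cH^n(\Tm(t_0))=0$,
\item[(b)] $\cH^n((\sing\mu)_{t_0})=0$,
\item[(c)] the flow is continuous at $t_0$,
\item[(d)] the flow is left continuous at $t_0$.
\end{enumerate}
\end{thm}

The same method recovers the variant in \cite{Payne} for flows which are not unit regular (Theorem~\ref{thm:nonreg}). Only that variant uses Brakke's local regularity theorem. In Theorems~\ref{thm:main} and~\ref{thm:fixed}, smoothness comes directly from the hypothesis of unit regularity.

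\subsection{Method of Proof}

Fix $t_0>0$ and let $\nu=\lim_{t\nearrow t_0}\mu_t$. This measure exists whether or not there is mass drop. The mass dissipated by the flow during $[t_0-\delta,t_0)$ is itself a measure on $\bR^{n+k}$. It controls the mean curvature, and it decreases to zero with $\delta$. Hence it is invisible in the blow-up at $\cH^n$-a.e.\ point. At such a point, the past of every tangent flow is constant in time and equals a blow-up of $\nu$ (Proposition~\ref{prop:frozen}).

Both directions of the theorem come from this fact. If the flow is left continuous, then $\nu=\mu_{t_0}$ has unit density, so $\Theta\le1$ almost everywhere and unit regularity gives smoothness. Conversely, the blow-ups of $\nu$ are integer rectifiable, so blowing up a second time produces planar tangent flows $\nu$-a.e.\ (Proposition~\ref{prop:planar}). If these have multiplicity one, then $\nu$ is carried by the fully smooth points, where no mass is lost.

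Both steps have precedents. Proposition~\ref{prop:frozen} is a form of Brakke's covering argument in \cite[6.12]{Brakke}, which shows that mass continuity at a given time makes the local change of mass negligible at almost every point. That argument was reworked in \cite[Chapter 5]{Ecker}, \cite[Section 9]{KT}, and \cite[Lemma 9.5]{Lahiri14}. We compare the flow with $\nu$ in place of $\mu_{t_0}$. This removes the continuity hypothesis and lets one statement serve both directions. The proof of Proposition~\ref{prop:planar} is Preiss's argument that tangent measures of tangent measures are tangent measures~\cite[2.12]{Preiss}, \cite[Theorem 14.16]{Mattila}, written out for our case. Its conclusion is also a consequence of White's much finer theorem~\cite{White97}.

Recently, Liu--Workman studied the one-sided limits of a Brakke flow~\cite{LW1}. They also showed that there is a unique static planar tangent flow at almost every point of spacetime, with multiplicity equal to the density of the time slice~\cite{LW2}. That result allows a null set of exceptional times, so it does not address the countably many times at which mass may drop.

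\subsection{Outline of the Paper}

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:left} proves the two propositions above. Section~\ref{sec:proof} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

Balls are open, $B_r=B_r(0)$, and $\sigma(\phi)=\int\phi\,d\sigma$. Convergence of Radon measures means weak$^*$ convergence. For a Radon measure $\sigma$ on $\bR^{n+k}$, write
\[
\sigma_{x,r}(E):=r^{-n}\sigma(x+rE),\qquad
\Theta^{*n}(\sigma,x):=\limsup_{r\to0}\frac{\sigma(B_r(x))}{\omega_nr^n}.
\]

\subsection{Brakke Flow}

An \textbf{integral $n$-dimensional Brakke flow} is a family of Radon measures $\mu_t$ with the following properties. For a.e.\ $t$, the measure $\mu_t$ is integer $n$-rectifiable and has a generalized mean curvature vector $\vec H$. This vector lies in $L^2_{\mathrm{loc}}(d\mu_t\,dt)$. For $s_1<s_2$ and $\phi\in C^2_c(\bR^{n+k},\bR_{\ge0})$,
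\begin{equation}\label{eq:brakke}
\mu_{s_2}(\phi)-\mu_{s_1}(\phi)\le\int_{s_1}^{s_2}\!\!\int -\phi|\vec H|^2+\nabla\phi\cdot\vec H\;d\mu_t\,dt .
\end{equation}
See \cite{Lahiri17,LW1} for the equivalence with the definition by upper derivatives and for the measurability of $\vec H$.

From now on, $\{\mu_t\}_{t\ge0}$ is such a flow with bounded area ratios, and we take $\Lambda\ge\omega_n$. Let $\cM$ be the set of Radon measures $\sigma$ with $\sigma(B_r(x))\le\Lambda r^n$ for all $x$ and $r$. It is compact and metrizable in the weak$^*$ topology, and we fix a metric $d$ on it. The map $(\sigma,x,r)\mapsto\sigma_{x,r}$ takes values in $\cM$ and is jointly continuous. Every $\sigma\in\cM$ vanishes on $\cH^n$-null sets.

The integrand in \eqref{eq:brakke} vanishes where $\phi=0$. Elsewhere it is at most $|\nabla\phi|^2/4\phi\le\frac12\sup|\nabla^2\phi|$. So $\mu_t(\phi)-C(\phi)t$ is nonincreasing for some constant $C(\phi)$. It follows that the one-sided limits $\mu_{t^-},\mu_{t^+}\in\cM$ exist for each $t>0$, and that
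\begin{equation}\label{eq:order}
\mu_{t^+}\le\mu_t\le\mu_{t^-}.
\end{equation}

\subsection{Singularities and Convergence}

Fix $t_0>0$. The rescalings of the flow about $(x,t_0)$ are $\mu^{x,r}_\tau:=(\mu_{t_0+r^2\tau})_{x,r}$. With $G(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$, the \textbf{Gaussian density} is
\[
\Theta(x,t_0):=\lim_{r\to0}\mu^{x,r}_{-1}(G).
\]
The first fact we quote is the usual consequence of Huisken's monotonicity formula. The second is the compactness theorem for Brakke flows.

\begin{thm}[{\cite{Huisken}, \cite[Lemma 7]{Ilmanen95}, \cite{White97}}]\label{thm:density}
The limit $\Theta(x,t_0)$ exists. If $(x,t_0)\in\spt\mu$, then $\Theta(x,t_0)\ge1$.
\end{thm}

\begin{thm}[{\cite[7.1]{Ilmanen94}}]\label{thm:compact}
Every sequence $r_i\to0$ has a subsequence along which $\mu^{x,r_i}$ converges to an integral Brakke flow $\{\mu'_\tau\}_{\tau\in\bR}$. In particular, $\mu^{x,r_i}_\tau\to\mu'_\tau$ for every $\tau$.
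\end{thm}

Such a limit is a \textbf{tangent flow} at $(x,t_0)$. Off $\spt\mu$, every tangent flow is zero. At a fully smooth point of $\spt\mu$, every tangent flow is a static plane of multiplicity one.

The area bound makes the tails of $\sigma(G)$ uniformly small on $\cM$, so $\sigma\mapsto\sigma(G)$ is continuous there. Therefore every tangent flow satisfies
\begin{equation}\label{eq:gauss}
\Theta(x,t_0)=\mu'_{-1}(G)=(4\pi)^{-n/2}\int_0^\infty\mu'_{-1}(B_\rho)\,\frac{\rho}{2}\,e^{-\rho^2/4}\,d\rho .
\end{equation}
The right side equals $1$ when $\mu'_{-1}(B_\rho)$ is replaced by $\omega_n\rho^n$.

\subsection{Densities of Measures}

We use three classical facts. See \cite[Theorem 2.56]{AFP}, \cite[Corollary 2.14]{Mattila}, and \cite[Theorem 11.6]{Simon}, respectively.

\begin{thm}\label{thm:gmt}
Let $\sigma$ be a Radon measure on $\bR^{n+k}$, and let $A$ be a Borel set.
\begin{enumerate}
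\item[(i)] For each $a>0$, we have $a\,\cH^n\big(A\cap\{\Theta^{*n}(\sigma,\cdot)\ge a\}\big)\le\sigma(A)$.
\item[(ii)] For $\sigma$-a.e.\ $x\in A$, we have $\sigma(B_r(x)\setminus A)/\sigma(B_r(x))\to0$ as $r\to0$.
\item[(iii)] If $\sigma$ is integer $n$-rectifiable, then for $\sigma$-a.e.\ $y$ there are a positive integer $m$ and an $n$-plane $P$ through the origin with $\sigma_{y,\rho}\to m\cH^n\res P$ as $\rho\to0$.
\end{enumerate}
\end{thm}

\section{Tangent Flows and the Left Limit}\label{sec:left}

For the rest of the paper, $t_0>0$ is fixed and
\[
\nu:=\mu_{t_0^-}.
\]
Since $\nu\in\cM$, whatever holds $\cH^n$-a.e.\ also holds $\nu$-a.e. Since $\spt\mu$ is closed, it contains $\spt\nu\times\{t_0\}$. Nothing in this section assumes unit density or unit regularity.

\subsection{Blowing Up the Left Limit}

Call $x\in\bR^{n+k}$ \textbf{good} if, whenever $r_i\to0$ and $\mu^{x,r_i}$ converges to a tangent flow $\mu'$,
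\begin{equation}\label{eq:good}
\mu'_\tau=\lim_{i\to\infty}\nu_{x,r_i}\qquad\text{for every }\tau<0 .
\end{equation}

\begin{prop}\label{prop:frozen}
$\cH^n$-a.e.\ $x\in\bR^{n+k}$ is good.
\end{prop}

\begin{proof}
For $\delta\in(0,t_0)$ and $\phi\in C^2_c(\bR^{n+k})$, define
\begin{equation}\label{eq:lambda}
\lambda_\delta(\phi):=\mu_{t_0-\delta}(\phi)-\nu(\phi)+\int_{t_0-\delta}^{t_0}\int\nabla\phi\cdot\vec H\,d\mu_t\,dt .
\end{equation}
Apply \eqref{eq:brakke} on $[t_0-\delta,s]$ and let $s\nearrow t_0$. For $\phi\ge0$, this gives
\begin{equation}\label{eq:H}
\lambda_\delta(\phi)\ge\int_{t_0-\delta}^{t_0}\int\phi\,|\vec H|^2\,d\mu_t\,dt\ge0 .
\end{equation}
Thus $\lambda_\delta$ is a positive linear functional, and so it is a Radon measure. If $\delta'<\delta$, then \eqref{eq:brakke} on $[t_0-\delta,t_0-\delta']$ gives $\lambda_{\delta'}\le\lambda_\delta$. By \eqref{eq:lambda} and the definition of $\nu$, we have $\lambda_\delta\to0$ as $\delta\to0$.

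Let $D(x):=\inf_\delta\Theta^{*n}(\lambda_\delta,x)$. For $a,R>0$, Theorem~\ref{thm:gmt}(i) gives
\[
a\,\cH^n\big(B_R\cap\{D\ge a\}\big)\le\lambda_\delta(B_R)\longrightarrow0\qquad\text{as }\delta\to0 .
\]
Hence $D=0$ at $\cH^n$-a.e.\ point. We show that $x$ is good when $D(x)=0$.

Fix $\tau<0$, $R>0$, and $\phi\in C^2_c(B_R)$. Since $D(x)=0$ and $\lambda_\delta$ is monotone in $\delta$,
\[
\varepsilon(r):=r^{-n}\lambda_{|\tau|r^2}(B_{Rr}(x))\longrightarrow0\qquad\text{as }r\to0 .
\]
Take $\delta=|\tau|r^2$. By Cauchy--Schwarz, \eqref{eq:H}, and the area bound,
\[
\int_{t_0-\delta}^{t_0}\int_{B_{Rr}(x)}|\vec H|\,d\mu_t\,dt
\le\big(r^n\varepsilon(r)\big)^{1/2}\big(|\tau|r^2\Lambda R^nr^n\big)^{1/2}
=r^{n+1}\big(\Lambda R^n|\tau|\,\varepsilon(r)\big)^{1/2}.
\]
Now use the test function $y\mapsto r^{-n}\phi((y-x)/r)$ in \eqref{eq:lambda}. We obtain
\[
\big|\mu^{x,r}_\tau(\phi)-\nu_{x,r}(\phi)\big|
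\le\varepsilon(r)\sup|\phi|+\big(\Lambda R^n|\tau|\,\varepsilon(r)\big)^{1/2}\sup|\nabla\phi|\longrightarrow0 .
\]
All of these measures lie in $\cM$, where convergence can be tested with $C^2_c$ functions. So \eqref{eq:good} follows.
\end{proof}

\begin{cor}\label{cor:density}
$\Theta(x,t_0)\le\Theta^{*n}(\nu,x)$ for $\cH^n$-a.e.\ $x$.
\end{cor}

\begin{proof}
Let $x$ be good, and take a tangent flow $\mu'$ along some $r_i\to0$. For every $\rho>0$, \eqref{eq:good} gives
\[
\mu'_{-1}(B_\rho)\le\liminf_{i\to\infty}\nu_{x,r_i}(B_\rho)\le\Theta^{*n}(\nu,x)\,\omega_n\rho^n .
\]
Insert this in \eqref{eq:gauss}.
\end{proof}

\subsection{Planar Tangent Flows}

\begin{prop}\label{prop:planar}
For $\nu$-a.e.\ $x$, there is a planar tangent flow at $(x,t_0)$.
\end{prop}

\begin{proof}
Let $\cP$ be the set of measures in $\cM$ of the form $m\cH^n\res P$, with $m$ a positive integer and $P$ an $n$-plane through the origin. It is compact, since $m\le\Lambda/\omega_n$. For each positive integer $j$, consider the closed set
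\[
E_j:=\{x\mid d(\nu_{x,r},\cP)\ge1/j\ \text{ for all }r\in(0,1/j)\}.
\]
If $x$ lies in no $E_j$, then $d(\nu_{x,r_j},\cP)\to0$ for some $r_j\to0$. If $x$ is also good, then by \eqref{eq:good} a subsequence of $r_j$ yields a planar tangent flow. So it suffices to prove that $\nu(E_j)=0$ for each $j$.

Suppose that $\nu(E_j)>0$. By Proposition~\ref{prop:frozen}, Theorem~\ref{thm:gmt}(ii), and the area bound, there is a good point $x\in\spt\nu$ with
\begin{equation}\label{eq:denspt}
\nu(B_r(x)\setminus E_j)=o(r^n)\qquad\text{as }r\to0 .
\end{equation}
Take a tangent flow $\mu'$ at $(x,t_0)$ along some $r_i\to0$, and put $\sigma:=\lim\nu_{x,r_i}$. Then $\mu'_\tau=\sigma$ for all $\tau<0$. Since $\mu'$ is integral, $\sigma$ is integer rectifiable. It is nonzero because $\sigma(G)=\Theta(x,t_0)\ge1$. By Theorem~\ref{thm:gmt}(iii), there are $y\in\spt\sigma$ and $\rho>0$ with
\begin{equation}\label{eq:close}
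d(\sigma_{y,\rho},\cP)<1/j .
\end{equation}

By \eqref{eq:denspt}, the measures $(\nu\res E_j)_{x,r_i}$ also converge to $\sigma$. Since $y\in\spt\sigma$, there are therefore points $x_i\in E_j$ with $y_i:=(x_i-x)/r_i\to y$. Then
\[
\nu_{x_i,\rho r_i}=(\nu_{x,r_i})_{y_i,\rho}\longrightarrow\sigma_{y,\rho}.
\]
For large $i$ we have $\rho r_i<1/j$, so the left side is at distance at least $1/j$ from $\cP$. This contradicts \eqref{eq:close}.
\end{proof}

\section{Partial Regularity and Mass Continuity}\label{sec:proof}

\subsection{Smooth Points and No Mass Drop}

We record one lemma for each direction.

\begin{lem}\label{lem:cont}
If $(x,t_0)$ is fully smooth for $\nu$-a.e.\ $x$, then the flow is continuous at $t_0$.
\end{lem}

\begin{proof}
Let $U$ be the union of the balls which the definition supplies at the fully smooth points $(x,t_0)$. The area measure of a smooth flow is continuous in time, so $\mu_{t_0^+}$, $\mu_{t_0}$, and $\nu$ agree on $U$. By hypothesis, $\nu$ vanishes outside $U$. By \eqref{eq:order}, so do the other two measures. Hence all three are equal.
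\end{proof}

\begin{lem}\label{lem:one}
If the flow is left continuous at $t_0$ and $\mu_{t_0}$ has unit density, then $\Theta(x,t_0)\le1$ for $\cH^n$-a.e.\ $x$.
\end{lem}

\begin{proof}
Here $\nu=\mu_{t_0}$, so $\Theta^{*n}(\nu,\cdot)=1$ outside a Borel set $A$ with $\nu(A)=0$. By Theorem~\ref{thm:gmt}(i), $\Theta^{*n}(\nu,x)<1$ for $\cH^n$-a.e.\ $x\in A$. Now apply Corollary~\ref{cor:density}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:fixed}}

We go once around the conditions of Theorem~\ref{thm:fixed}.

\medskip
\noindent\textbf{(a) implies (c).} By (a), the set $\Tm(t_0)$ is $\nu$-null. By Proposition~\ref{prop:planar}, for $\nu$-a.e.\ $x$ there is then a planar tangent flow at $(x,t_0)$ with multiplicity one. At such a point $\Theta(x,t_0)=1$ by \eqref{eq:gauss}, so the point is fully smooth by unit regularity. Lemma~\ref{lem:cont} gives (c).

\medskip
\noindent\textbf{(c) implies (d).} This is immediate.

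\medskip
\noindent\textbf{(d) implies (b).} By Lemma~\ref{lem:one} and Theorem~\ref{thm:density}, $\Theta(x,t_0)=1$ for $\cH^n$-a.e.\ $x$ with $(x,t_0)\in\spt\mu$. These points are fully smooth by unit regularity.

\medskip
\noindent\textbf{(b) implies (a).} Outside $\sing\mu$, tangent flows are zero or planes of multiplicity one. So $\Tm(t_0)\times\{t_0\}\subseteq(\sing\mu)_{t_0}$.

\medskip
This proves Theorem~\ref{thm:fixed}. Applying it at every $t_0\in(0,T)$ proves Theorem~\ref{thm:main}. \qed

\subsection{Flows Without Unit Regularity}

This last subsection is not needed for the theorems above. Let $\Tm^+(t_0)$ be the set of $x$ such that some tangent flow at $(x,t_0)$ is planar and is either quasistatic or of multiplicity at least two. In place of unit regularity we now quote Brakke's local regularity theorem, in the form used in \cite{Payne}: \emph{a point of an integral Brakke flow at which some tangent flow is a static plane of multiplicity one is fully smooth} \cite[6.11]{Brakke}, \cite{KT,Tonegawa,Lahiri16}. The next statement is the fixed-time form of the second equivalence theorem of \cite{Payne}.

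\begin{thm}\label{thm:nonreg}
Let $\{\mu_t\}_{t\ge0}$ be an integral $n$-dimensional Brakke flow in $\bR^{n+k}$ with bounded area ratios, and let $t_0>0$. Let \textup{(a$'$)} be the condition $\cH^n(\Tm^+(t_0))=0$, and let \textup{(b)} and \textup{(c)} be as in Theorem~\ref{thm:fixed}. Then \textup{(a$'$)} and \textup{(b)} are equivalent and imply \textup{(c)}. If $\mu_{t_0}$ has unit density, all three are equivalent.
\end{thm}

\begin{proof}
As before, (b) implies (a$'$). Assume (a$'$). By Proposition~\ref{prop:planar} and local regularity, $(x,t_0)$ is fully smooth for all $x$ outside a Borel set $A$ with $\nu(A)=0$. Lemma~\ref{lem:cont} gives (c). By Theorem~\ref{thm:gmt}(i) and Corollary~\ref{cor:density}, $\Theta(x,t_0)<1$ for $\cH^n$-a.e.\ $x\in A$. Such points are not in $\spt\mu$, so (b) holds.

Finally, assume (c) and unit density. The proof of Proposition~\ref{prop:frozen} also works forward in time, with
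\[
\lambda_\delta(\phi):=\mu_{t_0^+}(\phi)-\mu_{t_0+\delta}(\phi)+\int_{t_0}^{t_0+\delta}\!\!\int\nabla\phi\cdot\vec H\,d\mu_t\,dt .
\]
It shows that, for $\cH^n$-a.e.\ $x$, every tangent flow at $(x,t_0)$ satisfies $\mu'_\tau=\lim(\mu_{t_0^+})_{x,r_i}$ for all $\tau>0$. By (c), $\mu_{t_0^+}=\mu_{t_0}=\nu$. So at $\cH^n$-a.e.\ point, every tangent flow is constant in $\tau\in\bR$, which excludes quasistatic planes. Lemma~\ref{lem:one} excludes planes of higher multiplicity. This is (a$'$).
\end{proof}

\end{document}
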